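\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PA}{\mathcal{P}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\wid}{\mathrm{width}}

\title{The Decidability Frontier for Costs and Rewards\\ in Priced Timed Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multi-priced timed automaton accumulates costs and rewards at non-negative, location-dependent rates. The Pareto Domination Problem asks for an accepting run that meets an upper bound on every cost and a lower bound on every reward. Fr\"anzle, Shirmohammadi, Swaminathan and Worrell proved it undecidable, and decidable when there are at most three costs and rewards in total.

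We determine which timed automata cause the undecidability. With two clocks the problem is decidable for any number of costs and rewards, and it is NEXPTIME-complete. With three clocks it is undecidable. Both results are instances of a trichotomy that covers every timed automaton with closed guards. We attach to such an automaton a computable integer, its \emph{width}. When a finite-state supervisor runs the automaton repeatedly and sets the rates, the problem is in NP if the width is at most one, NEXPTIME-complete if it is two, and undecidable otherwise. If negative rates are allowed, the problem is decidable exactly when the width is at most one.

The main tool is a normal form for runs. It shows that at width two the non-linear constraints behind the problem amount to existential Presburger arithmetic with divisibility.
\end{abstract}

\section{Introduction}

A \emph{multi-priced timed automaton} (MPTA) is a timed automaton~\cite{AD94} together with finitely many \emph{observers}. These are variables that grow at a non-negative rate fixed by the current location and have no influence on the control flow. With one observer this is the classical model of optimal real-time scheduling~\cite{ALP01,BFH01}. With several it describes trade-offs, in which some observers are \emph{costs} and the others are \emph{rewards}. The basic question about such trade-offs is the \emph{Pareto Domination Problem}: does some accepting run meet given upper bounds on the costs and given lower bounds on the rewards?

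Larsen and Rasmussen~\cite{LR08} studied automata with only costs or only rewards. Fr\"anzle, Shirmohammadi, Swaminathan and Worrell~\cite{FSSW18} showed that those cases are PSPACE-complete, whereas a mixture of costs and rewards leads to undecidability. They recovered decidability for at most three observers, and for a gap version of the problem that was later extended to negative rates~\cite{SSW25}. Exact answers for arbitrarily many observers are available under a time bound~\cite{BDG11}, and for a single clock by the work of Kesten, Pnueli, Sifakis and Yovine on integration graphs~\cite{KPSY99}. The undecidability proof of~\cite{FSSW18} spends one clock on each unknown of a Diophantine equation. To our knowledge the problem was open already for two clocks and for three, and there was no description of the timed automata that admit exact multi-objective analysis.

Our main result is that the Pareto Domination Problem is decidable for two clocks and any number of observers. It is NEXPTIME-complete in that case, and undecidable for three clocks.

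The parameter that really matters is finer than the number of clocks. A clock that is reset at integer intervals remembers a time modulo one, which we call a \emph{phase}. In Section~\ref{sec:defs} we define the \emph{width} of an automaton as the number of phases that it can remember along a loop. Our algorithm applies to all MPTA of width at most two, however many clocks they have. Conversely, \emph{every} timed automaton $\T$ of larger width gives rise to undecidability. To make this precise we consider the \emph{refinements} of $\T$, in which a finite-state supervisor runs $\T$ repeatedly, reads its clocks and chooses the rates. For each fixed $\T$, the problem for refinements of $\T$ has the following status.
\begin{center}
\begin{tabular}{c|c|c}
width of $\T$ & non-negative rates & arbitrary integer rates\\ \hline
$0$ & in NP & in NP\\
$1$ & NP-complete & NP-complete\\
$2$ & NEXPTIME-complete & undecidable\\
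$\geq 3$ & undecidable & undecidable
\end{tabular}
\end{center}

The lower bounds for width two and above are proved in Section~\ref{sec:lower}. They start from an idea of~\cite{FSSW18}, itself based on the wrapping clocks of~\cite{HKPV98}: traversing a loop $n$ times multiplies a clock offset by $n$. We extract such a loop from an arbitrary automaton, and we store the unknowns in observers, so that the clocks can be reused. Two phases then express divisibility, and three express multiplication.

Section~\ref{sec:phase} contains the normal form on which the upper bounds depend. In~\cite{FSSW18} the observer values are described by a bilinear system in which every integer unknown may multiply every real unknown. We show that a run with $d$ observers can be retimed, without changing its cost, so that it falls into $O(d)$ pieces. Each piece is either short or acts only at phases that the clocks remember throughout the piece. At width two, the unbounded integers of a piece are then multiplied by a single real number.

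In Section~\ref{sec:two} we absorb that real number into the integer unknowns. The result is a formula of existential arithmetic with addition and divisibility, which is decidable by the theorem of Bel'tyukov and Lipshitz~\cite{Bel80,Lip78}. This theory has been applied before to parametric counter automata and parametric timed automata~\cite{HKOW09,BO17}, where the divisors come from integer parameters. Here they are real offsets between clocks. The translation also decides membership in the Pareto curve, and it allows observers to be tested in guards. Section~\ref{sec:tri} treats width one and completes the table.

As in~\cite{FSSW18,SSW25}, clock guards are non-strict throughout, and our upper bounds use this. We do not address the least number of observers for which the problem is undecidable.

\section{Background}\label{sec:background}

\noindent\textbf{Arithmetic with Divisibility.}
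We write $f\mid g$ if $g$ is an integer multiple of $f$. A formula of \emph{existential Presburger arithmetic with divisibility} (EPAD) is an existentially quantified Boolean combination of atoms $f\le g$ and $f\mid g$. The variables range over $\Z$, and $f,g$ are affine forms with integer coefficients. All numbers in this paper are written in binary.

\begin{theorem}\label{thm:epad}
Satisfiability for EPAD is decidable~\cite{Bel80,Lip78}. It belongs to NEXPTIME~\cite{LOW15} and is NEXPTIME-hard~\cite{BCP26}.
\end{theorem}

We use two variants of this problem. A \emph{divisibility system} has variables $X_0,\dots,X_m$ that range over the positive integers, with $X_0=1$. Each of its constraints is either $X_i\mid X_j$ or an equation $f=g$ between non-zero linear forms with coefficients in $\N$. The following routine fact is proved in Appendix~\ref{app:normal}.

\begin{proposition}\label{prop:normal}
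Satisfiability for EPAD reduces in polynomial time to solvability of divisibility systems.
\end{proposition}

A \emph{real divisibility formula} is an existential formula over \emph{real} variables. It is built by conjunction and disjunction from atoms $f\le g$, $f<g$ and $f\mid g$, where $f,g$ are affine forms with rational coefficients.

\begin{proposition}\label{prop:real}
Satisfiability of real divisibility formulas reduces in polynomial time to satisfiability for EPAD.
\end{proposition}
\begin{proof}
Given a real solution, collect the atoms that it satisfies, and replace each atom $f\mid g$ among them by $g=nf$ for the appropriate integer $n$. This is a solvable system of rational linear constraints. It therefore has a rational solution, which also satisfies the formula. Now clear denominators in each atom and multiply all constant terms by a new variable $D\ge1$. Dividing by $D$ maps the integer solutions of the new formula onto the rational solutions of the old one.
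\end{proof}

\noindent\textbf{Monotone VASS.}
A \emph{monotone VASS} of dimension $n$ is a finite graph of states and transitions in which each transition has a weight in $\N^n$. It has an initial state and a set of final states, and a path from the initial state to a final state is \emph{accepting}. The weight of a path is the sum of the weights of its transitions. We write $\Reach(q,q')$ for the set of weights of paths from $q$ to $q'$. A \emph{linear set} has the form $v+\N p_1+\dots+\N p_k$, and the vectors $p_i$ are its \emph{periods}.

The next statement is the normal form for Parikh images from~\cite{To10,KT10}. As in~\cite{FSSW18}, one applies it to the finite automaton obtained by spelling out each weight as a word.

\begin{proposition}\label{prop:parikh}
Consider a monotone VASS of dimension $n$. Let $s\geq2$ bound its number of states, its number of transitions and the entries of its weights. Then $\Reach(q,q')$ is a finite union of linear sets, each with at most $n$ periods and of bit-length $\mathrm{poly}(n,\log s)$. A list of these sets can be computed in time $2^{\mathrm{poly}(n,\log s)}$.
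\end{proposition}

\section{Multi-Priced Timed Automata and Their Width}\label{sec:defs}

We use the model of~\cite{FSSW18}. An MPTA $\A=\langle L,\ell_0,L_f,\X,\Y,E,R\rangle$ has finite sets $L$ of locations, $\X$ of clocks, $\Y$ of observers and $E$ of edges. It also has an initial location $\ell_0$, accepting locations $L_f\subseteq L$ and a rate function $R:L\to\N^\Y$. An edge $(\ell,\psi,Z,\ell')$ carries a set $Z\subseteq\X$ of clocks to be reset and a guard $\psi$, which is a conjunction of atoms $x\le c$ and $x\ge c$ with $x\in\X$ and $c\in\N$. Each automaton comes with an integer $M\ge1$ that bounds these constants, by default the least one. We write $d=|\Y|$. A \emph{timed automaton} is an MPTA without observers.

A \emph{run} is a sequence
\[
\rho=(\ell_0,\nu_0,t_0)\xrightarrow{e_1}(\ell_1,\nu_1,t_1)\xrightarrow{e_2}\cdots\xrightarrow{e_m}(\ell_m,\nu_m,t_m)
\]
with time stamps $0=t_0\le\dots\le t_m$ and clock valuations $\nu_i\in\R_{\ge0}^\X$, where $\nu_0=0$. For $e_i=(\ell_{i-1},\psi,Z,\ell_i)$, the valuation $\nu_{i-1}+(t_i-t_{i-1})$ must satisfy $\psi$, and setting its clocks in $Z$ to zero must give $\nu_i$. The run is \emph{accepting} if $\ell_m\in L_f$, and
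\[
\cost(\rho)=\sum_{i<m}(t_{i+1}-t_i)\,R(\ell_i).
\]

The observers are divided into costs and rewards. A vector $\gamma'$ \emph{dominates} $\gamma$ if $\gamma'(y)\le\gamma(y)$ for each cost $y$ and $\gamma'(y)\ge\gamma(y)$ for each reward $y$. The \emph{Pareto Domination Problem} asks, given $\A$ and a target $\gamma\in\Q^\Y$, whether the cost of some accepting run dominates $\gamma$. The \emph{Pareto curve} consists of the costs of accepting runs that are not dominated by a different such cost.

A \emph{retiming} is a non-decreasing map $f:\R\to\R$ with $f(0)=0$ and $f(t+1)=f(t)+1$. The following observation goes back to digitisation~\cite{HMP92}.

\begin{proposition}\label{prop:retime}
Applying a retiming to the time stamps of a run gives a run over the same edges.
\end{proposition}
\begin{proof}
Once the edges are fixed, every requirement on the time stamps has the form $t_i\le t_j+c$ with $c\in\Z$. This implies $f(t_i)\le f(t_j)+c$.
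\end{proof}

A \emph{segment} of a run is a contiguous part of it, which may begin or end inside a delay. A segment from $(\ell,\nu,t)$ to $(\ell,\nu',t+p)$ is a \emph{loop} if $p$ is a positive integer and every clock either has the same value in $\nu$ and $\nu'$ or exceeds $M$ in both. This relation between valuations is preserved by delays and resets, and related valuations satisfy the same guards. So a loop can be repeated any number of times within its run.

A \emph{phase} is an element of $\R/\Z$, and the phase of a time $s$ is its class. For $t_i<s\le t_{i+1}$, the valuation \emph{on arrival at $s$} is $\nu_i+(s-t_i)$. A segment from time $t$ to time $t'$ \emph{holds} the phase $\varphi$ if, on arrival at each $s\in(t,t']$ of phase $\varphi$, some clock has a value in $\{1,\dots,M\}$. Informally, a guard can detect each recurrence of $\varphi$. Repetitions of a loop hold the same phases as the loop itself.

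The \emph{width} of $\A$, written $\wid(\A)$, is the largest number of phases held by a single loop of an accepting run. It is $0$ if there is no such loop. The width does not depend on the observers. The next proposition is proved in Appendix~\ref{app:width}.

\begin{proposition}\label{prop:width}
\leavevmode
\begin{enumerate}
\item[(a)] If the edges inside each strongly connected component of $\A$ reset at most $k$ clocks in total, then $\wid(\A)\le k$. In particular, $\wid(\A)\le|\X|$.
\item[(b)] If all but $k$ clocks are only ever reset at integer times, then $\wid(\A)\le k+1$.
\item[(c)] The width is computable in polynomial space.
\end{enumerate}
\end{proposition}

For example, let $\T_k$ have one location, which is accepting, and clocks $x_1,\dots,x_k$. For each $i$ it has an unguarded edge that resets $x_i$. Resetting $x_i$ at the times $i/k+\N$ yields a loop that holds $k$ phases. Hence $\wid(\T_k)=k$.

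Let $\T$ be a timed automaton. A \emph{refinement} of $\T$ is an MPTA $\A$ with the same clocks and the same bound $M$, together with a map $h$ from its locations to those of $\T$. The map sends the initial location to the initial location and accepting locations to accepting locations. Each edge $(\ell,\psi,Z,\ell')$ of $\A$ must be one of the following:
\begin{itemize}
\item a \emph{step}: $\T$ has an edge $(h(\ell),\psi',Z,h(\ell'))$ such that $\psi$ implies $\psi'$;
\item a \emph{probe}: $h(\ell)=h(\ell')$ and $Z=\emptyset$;
\item a \emph{restart}: $h(\ell)$ is accepting, $h(\ell')$ is initial and $Z=\X$.
\end{itemize}
Thus $\A$ performs a sequence of accepting runs of $\T$. It has its own finite memory but no clocks of its own. The following is proved in Appendix~\ref{app:refine}.

\begin{proposition}\label{prop:refine}
Every refinement of $\T$ has width at most $\max(1,\wid(\T))$.
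\end{proposition}

\section{Undecidability and Hardness of the Pareto Domination Problem}\label{sec:lower}

In this section we show that any automaton of width two can test divisibility, and that any automaton of width three can multiply. Both facts come from one gadget.

\begin{proposition}\label{prop:gadget}
Let $\wid(\T)\ge k\ge1$. There are an integer $p\ge1$ and a refinement $\G_k$ of $\T$, with observers $\tau$ and $u_j,u'_j$ for $1\le j<k$, such that the following hold.
\begin{enumerate}
\item[(a)] At the end of every accepting run there is an integer $n\ge1$ with $\tau=np$ and $u'_j=nu_j$ for all $j$.
\item[(b)] Every choice of $n\ge1$ and of positive reals $u_j$ with $\sum_j u_j<1$ is realised by an accepting run.
\end{enumerate}
All rates are $0$ or $1$. There is a single accepting location, in which all rates are $0$.
\end{proposition}
\begin{proof}
Take an accepting run $\alpha\sigma\beta$ of $\T$ in which $\sigma$ is a loop from time $t$ to time $t+p$ that holds phases $\varphi_0,\dots,\varphi_{k-1}$. Number the phases so that their representatives in $(t,t+1]$ are $s_0<\dots<s_{k-1}$.

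We modify $\sigma$ in two ways. First, at each time $s\in(t,t+p]$ of phase $\varphi_j$ we insert a probe, called a \emph{$j$-probe}, before all other edges with time stamp $s$. Second, we add to the guard of each edge of $\sigma$, probes included, all equalities $x=c$ with $c\in\{0,\dots,M\}$ that are true when the edge is taken. For $n\geq1$, let $\rho_n$ be the run $\alpha\sigma^{n+1}\beta$ with the original delays. Since $\sigma$ is a loop, every edge of $\sigma^{n+1}$ tests all the equalities of this kind that are true at that edge in $\rho_n$.

The control graph of $\G_k$ consists of a path for $\alpha$, a path for the first copy of $\sigma$, a cycle for the middle copies, a path for the last copy and a path for $\beta$. Its accepting edge sequences are those of the runs $\rho_n$.

Let $\rho$ be any run over the edges of $\rho_n$. We claim that consecutive $j$-probes are exactly one time unit apart in $\rho$. Note first that, just before or just after an edge of $\sigma^{n+1}$, a clock that has an integer value at most $M$ in $\rho_n$ has the same value in $\rho$. Indeed, the edge tests it or resets it.

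Now let two consecutive $j$-probes occur at times $s$ and $s+1$ in $\rho_n$. On arrival at $s$ some clock has an integer value at most $M$. This stays true across all edges with time stamp $s$, since a reset produces the value $0$. Comparing the value of that clock after one such edge and before the next shows that these edges are simultaneous in $\rho$ as well. Let $e$ be the last of them. On arrival at $s+1$ in $\rho_n$, some clock has a value $c\in\{1,\dots,M\}$. It is not reset strictly between $e$ and the second probe. So in both runs it has value $c-1$ after $e$ and value $c$ at the second probe. This proves the claim.

Each copy of $\sigma$ contains $p$ $j$-probes. By the claim, the first $j$-probe of each copy comes exactly $p$ time units after that of the preceding copy. Define the \emph{$j$-th window} of a copy to be the part between its first $(j-1)$-probe and its first $j$-probe. The duration of this window is then the same in all copies. Give $u_j$ rate $1$ in the $j$-th window of the first copy, and give $u'_j$ rate $1$ in the $j$-th windows of the other copies. Give $\tau$ rate $1$ from the first $0$-probe of the first copy to the first $0$-probe of the last copy. All other rates are $0$. This proves~(a).

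For (b), choose a retiming $f$ with $f(s_j)-f(s_{j-1})=u_j$ for all $j$. It exists because $s_{k-1}-s_0<1$ and $\sum_j u_j<1$. Apply Proposition~\ref{prop:retime} to $\rho_n$.
\end{proof}

\begin{theorem}\label{thm:lower}
Fix a timed automaton $\T$, and consider the Pareto Domination Problem for refinements of $\T$.
\begin{enumerate}
\item[(a)] If $\wid(\T)\ge2$, then satisfiability for EPAD reduces to it in polynomial time.
\item[(b)] If $\wid(\T)\ge3$, then it is undecidable.
\item[(c)] If $\wid(\T)\ge2$, then it becomes undecidable when a single cost may have rates in $\{-1,0,1\}$.
\end{enumerate}
In particular, the Pareto Domination Problem is undecidable for MPTA with three clocks.
\end{theorem}
\begin{proof}
We chain copies of the gadgets by restarts. The result is a refinement of $\T$ in which the copies run independently. We call the observers of a copy its \emph{outputs}, and give them rate $0$ outside that copy. For $\G_2$ we write $(u,u')$ in place of $(u_1,u'_1)$.

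The observers of the final automaton will be linear forms in the outputs. Let $f$ and $g$ be such forms with coefficients in $\N$. We impose the condition $f=1$ by one cost and one reward, both equal to $f$ and both with target $1$. We impose $f=g$ by adding a copy of $\G_2$, whose output $u$ we call $s$, and imposing $f+s=1$ and $g+s=1$. These two conditions imply $f=g$. Conversely, they can be met whenever $0<f=g<1$.

(a) By Proposition~\ref{prop:normal} it suffices to encode a divisibility system. We represent each variable $X_i$ by an output $\xi_i$.
\begin{itemize}
\item For $X_0$, take a copy of $\G_2$, let $\xi_0$ be its output $u$, and impose $u'=1$.
\item For each other variable $X_i$, take a copy of $\G_2$, let $\xi_i$ be its output $u'$, and impose $u=\xi_0$.
\item For each equation $f=g$, impose $f(\xi)=g(\xi)$.
\item For each constraint $X_i\mid X_j$, take a copy of $\G_2$ and impose $u=\xi_i$ and $u'=\xi_j$.
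\end{itemize}
If an accepting run meets all conditions, then $\xi_0>0$, and the numbers $X_i=\xi_i/\xi_0$ are positive integers that solve the system. Conversely, take a solution. Let $D$ be an integer greater than twice the value of every variable and every linear form in the system, and put $\xi_i=X_i/D$. By Proposition~\ref{prop:gadget}(b), all conditions can be met. Since $\G_2$ is fixed, the construction takes polynomial time.

(b) Extend divisibility systems by constraints $X_l=X_iX_j$. Solvability is then undecidable, by the negative solution of Hilbert's Tenth Problem~\cite{Mat93}. For each such constraint take a copy of $\G_3$ and impose
\[
u_1=\xi_0,\qquad u'_1=\xi_i,\qquad u_2=\xi_j,\qquad u'_2=\xi_l.
\]
The first two conditions give $n=X_i$, and the last two give $X_l=nX_j$. In the converse direction, the choice of $D$ ensures $u_1+u_2<1$.

(c) Products can be expressed by linear equations and constraints $W=X(X+1)$, because
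\[
2XY=(X+Y)(X+Y+1)-X(X+1)-Y(Y+1).
\]
Following J.~Robinson~\cite{Rob49}, we view $X(X+1)$ as a least common multiple. Replace $W=X(X+1)$ by $X'=X+X_0$, $X\mid W$ and $X'\mid W$, where $X'$ is fresh, and encode the resulting system as in~(a). Let $\tau$ be the output of the copy that tests $X\mid W$, and let $\tau'$ be the corresponding output of the copy that defines $X'$. Then
\[
\tau-\tau'=p\,\bigl(W/X-(X+1)\bigr).
\]
Since $W$ is a positive multiple of $X(X+1)$, this quantity is non-negative, and it vanishes exactly when $W=X(X+1)$. Add one cost, equal to the sum of all these differences, with target $0$. It has rates in $\{-1,0,1\}$ and enforces all the constraints $W=X(X+1)$ at once.

The last assertion of the theorem is (b) for $\T=\T_3$.
\end{proof}

\section{The Phase Automaton}\label{sec:phase}

We now develop the normal form used in the upper bounds. Fix an MPTA $\A$ and an integer $K\ge1$.

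The \emph{phase automaton} $\PA_K(\A)$ is a monotone VASS that generates the runs of $\A$ whose time stamps are multiples of $1/K$. Its weights are tuples $(a_0,\dots,a_{K-1})$ of \emph{blocks} $a_j\in\N^\Y$. A state consists of a location $\ell$, a valuation $\nu\in\{0,\frac1K,\dots,M,\infty\}^\X$, a \emph{position} $j\in\{0,\dots,K-1\}$, and a bit recording whether the last transition was a tick. There are two kinds of transition.
\begin{itemize}
\item A \emph{tick} adds $R(\ell)$ to block $j$ and moves to position $j+1$ modulo $K$. It adds $1/K$ to all clocks, replacing values above $M$ by $\infty$.
\item A \emph{discrete transition} takes an edge of $\A$ that is enabled in $(\ell,\nu)$. It has weight zero and keeps the position.
\end{itemize}
The initial state has location $\ell_0$, valuation zero, position $0$ and the bit unset. A state is final if its location is accepting and the bit is unset. The number of states is $N=2K|L|(KM+2)^{|\X|}$.

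Let $\Lambda_K$ be the set of vectors $\lambda=(\lambda_0,\dots,\lambda_{K-1})$ of positive reals with sum $1$. For $\lambda\in\Lambda_K$, let $f_\lambda$ be the retiming that maps each interval $[\frac jK,\frac{j+1}K]$ linearly onto an interval of length $\lambda_j$. An accepting path $\pi$ of $\PA_K(\A)$ describes an accepting run of $\A$. We denote the image of this run under $f_\lambda$ by $\pi_\lambda$.

\begin{proposition}\label{prop:phase}
\leavevmode
\begin{enumerate}
\item[(a)] If $\pi$ has weight $(a_0,\dots,a_{K-1})$, then $\cost(\pi_\lambda)=\sum_j\lambda_ja_j$.
\item[(b)] Every accepting run whose time stamps $t_0,\dots,t_m$ have exactly $K$ distinct phases is of the form $\pi_\lambda$.
\item[(c)] A cycle in $\pi$ that contains a tick corresponds to a loop of $\pi_\lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
A tick from position $j$ lasts $\lambda_j$ time units in $\pi_\lambda$, which gives~(a). For (b), let $\lambda$ list the lengths of the arcs into which the $K$ phases divide $\R/\Z$, starting at $0$. The inverse of $f_\lambda$ is a retiming that sends all time stamps to multiples of $1/K$.

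For (c), the number of ticks in the cycle is a positive multiple of $K$, so its duration is a positive integer. A clock that has value $v$ at time $s$ before retiming has value $f_\lambda(s)-f_\lambda(s-v)$ afterwards. This number depends only on $v$ and the phase of $s$, and it exceeds $M$ if $v$ does.
\end{proof}

So far this is a bilinear description of costs like the one given by the simplex automaton of~\cite{FSSW18}. To obtain more, we look at the constraints that a run satisfies with equality.

Fix the edges $e_1,\dots,e_m$ of a run. Its time stamps are subject to the \emph{order constraints} $t_{i-1}\le t_i$. They are also subject to a \emph{guard constraint} $t_i-t_r\sim c$ for each atom $x\sim c$ in the guard of $e_i$. Here $r<i$ is the last index at which $x$ was reset, or $0$ if there is none. The \emph{tight graph} of the run has vertices $0,\dots,m$. It joins two indices if some constraint between their time stamps holds with equality.

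\begin{proposition}\label{prop:tight}
For every run there is a run with the same edges and the same cost whose tight graph has at most $d+1$ connected components.
\end{proposition}
\begin{proof}
The vectors $(t_1,\dots,t_m)$ that satisfy the constraints and yield the given cost form a non-empty closed polyhedron in $\R_{\ge0}^m$. It contains no line, so it has a vertex. Suppose that the tight graph of this vertex has $d+1$ components that do not contain $0$. Shift the time stamps in the $i$-th of them by $\delta_i$. The change in cost is a linear map of $\delta$ from $\R^{d+1}$ to $\R^d$, so it vanishes for some $\delta\ne0$. The shift preserves every constraint that holds with equality. Hence the shifts by $\varepsilon\delta$ and $-\varepsilon\delta$ both stay in the polyhedron for small $\varepsilon>0$, which is impossible at a vertex.
\end{proof}

A connected component can only survive a positive delay by being stored in a clock. This is the link between the tight graph and the width. Call a path of $\PA_K(\A)$ \emph{short} if it has fewer than $N$ ticks. Call it \emph{$w$-valued} if its weight has at most $w$ distinct blocks.

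\begin{proposition}\label{prop:decomp}
Let $w\ge1$ and $\wid(\A)\le w$. Then the cost of every accepting run equals $\cost(\pi_\lambda)$ for some $K\le d+1$, some $\lambda\in\Lambda_K$ and some accepting path $\pi$ of $\PA_K(\A)$ that is a concatenation of at most $6d+3$ paths, each of them short or $w$-valued.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:tight} we may assume that the tight graph has at most $d+1$ components. The time stamps within a component differ by integers, so each component has a phase. The run therefore has $K\le d+1$ phases, and it equals $\pi_\lambda$ as in Proposition~\ref{prop:phase}(b). We identify these phases with the positions of $\PA_K(\A)$.

Call an index \emph{critical} if it is the least or the greatest element of its component. There are at most $2d+2$ critical indices, and they include $0$ and $m$. So they cut $\pi$ into at most $2d+1$ parts. It suffices to cut each part into at most three paths of the required kind.

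Fix consecutive critical indices $i<i'$. Let $\pi'$ be the part of $\pi$ between the $i$-th and the $i'$-th state of the run. Let $\Phi$ be the set of phases of those components that have both an element $\le i$ and an element $\ge i'$. We make two observations.
\begin{enumerate}
\item \emph{For $i<k<i'$, the phase of $t_k$ belongs to $\Phi$.} The least and greatest elements of the component of $k$ are critical. They are therefore at most $i$ and at least $i'$, respectively.

\item \emph{The segment corresponding to $\pi'$ holds every $\varphi\in\Phi$.} Let $C$ be a component that puts $\varphi$ into $\Phi$, and let $s\in(t_i,t_{i'}]$ have phase $\varphi$. Choose $k$ with $i\le k<i'$ and $t_k<s\le t_{k+1}$. Since $C$ is connected, it contains adjacent vertices $r\le k<r'$. They are not joined by an order constraint, because $t_k<t_{k+1}$. So they are joined by a guard constraint: some clock $x$ is zero at index $r$ and is not reset strictly between $r$ and $r'$, and $t_{r'}-t_r\le M$. On arrival at $s$, the clock $x$ has value $s-t_r$. This is a positive integer, and it is at most $t_{r'}-t_r\le M$.
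\end{enumerate}

Suppose that $|\Phi|>w$. If $\pi'$ had $N$ or more ticks, it would contain a cycle with a tick. By Proposition~\ref{prop:phase}(c) and the second observation, this cycle would give a loop that holds more than $w$ phases. Hence $\pi'$ is short.

Suppose now that $|\Phi|\le w$. If $\Phi$ is empty, add an arbitrary position to it. Pick $j\in\Phi$. If $\pi'$ never visits position $j$, it has fewer than $K$ ticks and is short. Otherwise cut $\pi'$ at its first and last visits to $j$. The two outer paths have fewer than $K$ ticks. The middle path makes a whole number of turns around the $K$ positions, which $\Phi$ divides into $|\Phi|$ arcs. By the first observation, the location does not change while one of these arcs is traversed. All blocks belonging to the same arc therefore receive the same total, and the middle path is $w$-valued.
\end{proof}

\section{Pareto Domination Problem with Width Two}\label{sec:two}

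Let $\A$ have width at most two, and let $H$ be a positive integer. We describe the set
\[
\mathrm{Costs}_H(\A)=\{\min(\cost(\rho),H) : \rho\text{ is an accepting run of }\A\},
\]
where the minimum is taken in each coordinate. By Propositions~\ref{prop:phase} and~\ref{prop:decomp}, a cost is a sum of at most $6d+3$ \emph{contributions} $\sum_j\lambda_ja_j$, one for each piece of a path. Once the end states of the pieces are fixed, their weights can be chosen independently of one another.

The weight of a short piece has entries at most $NR_{\max}$, where $R_{\max}$ is the largest rate. It can thus be written down with polynomially many bits, and its contribution is then linear in $\lambda$.

Consider next a $2$-valued piece whose weight lies in a linear set $S$. There are a set $J$ of positions and vectors $a,b\in\N^\Y$ such that $a_j=a$ for $j\in J$ and $a_j=b$ for $j\notin J$. The contribution is
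\begin{equation}\label{eq:true}
u\,a+(1-u)\,b,\qquad\text{where } u=\sum_{j\in J}\lambda_j.
\end{equation}
Replacing $J$ by its complement if necessary, we have $u\le\frac12$. We remove the two products in~\eqref{eq:true} in different ways.

\medskip\noindent\textbf{Truncating $b$.}
Put $\hat b=\min(b,2H)$, and replace~\eqref{eq:true} by
\begin{equation}\label{eq:trunc}
u\,a+(1-u)\,\hat b.
\end{equation}
Since $1-u\ge\frac12$, in each coordinate the two expressions are either equal or both at least $H$. All contributions are non-negative, so the replacement does not change the total cost truncated at $H$. The vector $\hat b$ has polynomially many bits, and we treat it as a constant.

\medskip\noindent\textbf{Scaling $a$.}
Fix $S$, $J$ and $\hat b$. Let $z$ be the vector of integer unknowns consisting of $a$, $b$ and the multiplicities of the periods of $S$. We require that the weight determined by $J,a,b$ belongs to $S$, that $b(y)=\hat b(y)$ where $\hat b(y)<2H$, and that $b(y)\ge2H$ elsewhere. These requirements form a linear system $Bz\le c$ of polynomial size.

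If $J$ is empty, then \eqref{eq:trunc} is the constant $\hat b$, and we only need to know that the system has an integer solution. Otherwise $u>0$, and we substitute $\zeta=uz$. The vectors $\zeta$ that arise from integer solutions are exactly the real solutions of
\begin{equation}\label{eq:scaled}
B\zeta\le u\,c\quad\wedge\quad\bigwedge_i\ u\mid\zeta_i.
\end{equation}
The contribution~\eqref{eq:trunc} becomes $\zeta_a+(1-u)\hat b$, where $\zeta_a$ is the part of $\zeta$ that corresponds to $a$. This is affine in $\zeta$ and $\lambda$. The substitution is possible because $z$ occurs in no constraint of any other piece.

\medskip
We can now assemble the formula. A \emph{scheme} specifies a number $K\le d+1$ and states $q_0,\dots,q_r$ of $\PA_K(\A)$, where $r\le 6d+3$, the state $q_0$ is initial and $q_r$ is final. For each $i\ge1$ it also specifies a linear set $S_i$ from the list that Proposition~\ref{prop:parikh} gives for $\Reach(q_{i-1},q_i)$, and one of the following:
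\begin{itemize}
\item a weight in $S_i$ with entries at most $NR_{\max}$;
\item a set $J$ of positions and a vector $\hat b\in\{0,\dots,2H\}^\Y$ for which $Bz\le c$ has an integer solution.
\end{itemize}
The formula of a scheme has a vector $\eta$ of free variables. It asserts that there is $\lambda\in\Lambda_K$ such that every piece of the second kind with $J\ne\emptyset$ satisfies $u\le\frac12$ and~\eqref{eq:scaled}, with its own variables $\zeta$, and such that $\eta$ is the minimum of $H$ and the sum of the affine contributions described above. This is a real divisibility formula.

\begin{proposition}\label{prop:formula}
If $\wid(\A)\le2$, then $\mathrm{Costs}_H(\A)$ is defined by the disjunction of the formulas of all schemes. Each of these formulas has size polynomial in the size of $\A$ and $\log H$, and they can be listed in exponential time.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:decomp} and the discussion above, each element of $\mathrm{Costs}_H(\A)$ satisfies the formula of some scheme. Conversely, a solution of such a formula provides $\lambda\in\Lambda_K$ and a weight in each $S_i$. This weight is given explicitly, or comes from $z=\zeta/u$, or comes from any integer solution of $Bz\le c$ when $J=\emptyset$. Choose paths from $q_{i-1}$ to $q_i$ with these weights and concatenate them into an accepting path $\pi$. Proposition~\ref{prop:phase}(a) and the truncation argument give $\eta=\min(\cost(\pi_\lambda),H)$.

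The VASS $\PA_K(\A)$ has exponential size and dimension at most $d(d+1)$. By Proposition~\ref{prop:parikh}, its linear sets have polynomial size and can be listed in exponential time. So a scheme has polynomial size. The conditions in its definition are integer programs of polynomial size, which can be solved in exponential time.
\end{proof}

Given a target $\gamma$, take $H$ greater than all its entries. Truncation at $H$ does not affect how any coordinate compares with the corresponding coordinate of $\gamma$. To solve the Pareto Domination Problem, we choose a scheme nondeterministically, add to its formula the condition that $\eta$ dominates $\gamma$, and apply Proposition~\ref{prop:real} and Theorem~\ref{thm:epad}. As the formula has polynomial size, this is a NEXPTIME procedure.

Similarly, $\gamma$ lies on the Pareto curve if and only if $\mathrm{Costs}_H(\A)$ contains $\gamma$ and no other vector that dominates $\gamma$. These are two satisfiability questions for real divisibility formulas. Finally, Theorem~\ref{thm:lower}(a) for $\T_2$ and Theorem~\ref{thm:epad} give the lower bound with two clocks. We have proved:

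\begin{theorem}\label{thm:two}
The Pareto Domination Problem is NEXPTIME-complete for MPTA with two clocks and any number of observers. The same holds for MPTA of width at most two with any number of clocks and observers. For these automata it is also decidable whether a given rational vector lies on the Pareto curve.
\end{theorem}

Since the number of observers is unrestricted, we can also drop the requirement that observers are never read. This gives a decidable class of linear hybrid automata with arbitrarily many variables. The proof is in Appendix~\ref{app:tests}.

\begin{corollary}\label{cor:tests}
Allow guards to contain atoms $y\le c$ and $y\ge c$ for observers $y$. Reachability of an accepting location is NEXPTIME-complete for the automata that have width at most two once these atoms are erased.
\end{corollary}

\section{Pareto Domination Problem over a Fixed Timed Automaton}\label{sec:tri}

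It remains to consider MPTA of width at most one. Apply Proposition~\ref{prop:decomp} with $w=1$. A $1$-valued piece has all its blocks equal to a single vector $b$, so it contributes $b$ whatever the value of $\lambda$. Fix $K$, the end states of all pieces and the weights of the short pieces. The cost is then a linear function of the real vector $\lambda$ and the integer vectors $b$. Each $b$ is subject only to a condition $(b,\dots,b)\in\Reach(q,q')$. No truncation is needed.

The set of all costs of accepting runs is therefore effectively definable in mixed real-integer linear arithmetic. That theory has effective quantifier elimination~\cite{Wei99}, so one can compute a formula for the whole Pareto curve. The argument also covers negative rates, since an observer with integer rates is the difference of two observers with non-negative rates.

Now fix $\T$ of width at most one, and let $\A$ be a refinement of $\T$. By Proposition~\ref{prop:refine}, the preceding discussion applies to $\A$. Since $|\X|$ and $M$ are fixed, $\PA_K(\A)$ has polynomially many states and transitions. The vectors that count the transitions of paths between two given states have an existential Presburger definition computable in polynomial time~\cite{SSMH04}. The same is then true of $\Reach(q,q')$. After guessing $K$, the end states and the weights of the short pieces, we are left with an existential formula of mixed real-integer linear arithmetic. Its satisfiability can be decided in NP.

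If $\T$ has width exactly one, the problem is also NP-hard. Given positive integers $c_1,\dots,c_r$ and $c$, it is NP-hard to decide whether $\sum_i c_in_i=c$ has a solution in positive integers; this is a form of the integer knapsack problem~\cite{GJ79}. Chain $r$ copies of the gadget $\G_1$, with outputs $\tau_1,\dots,\tau_r$, and impose $\sum_i c_i\tau_i=pc$ by one cost and one reward.

If $\T$ has width two, its refinements have width at most two by Proposition~\ref{prop:refine}, so Theorem~\ref{thm:two} applies to them. Together with Theorems~\ref{thm:epad} and~\ref{thm:lower}, this completes the classification.

\begin{theorem}\label{thm:tri}
Let $\T$ be any timed automaton. The Pareto Domination Problem for refinements of $\T$ is
\begin{itemize}
\item in NP if $\wid(\T)\le1$, and NP-complete if $\wid(\T)=1$;
\item NEXPTIME-complete if $\wid(\T)=2$;
\item undecidable if $\wid(\T)\ge3$.
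\end{itemize}
If negative rates are allowed, the first item still holds, and the problem is undecidable whenever $\wid(\T)\ge2$. Which case applies can be determined from $\T$ in polynomial space.
\end{theorem}

\appendix
\section{Missing Proofs}

\subsection{Proof of Proposition~\ref{prop:normal}}\label{app:normal}
\begin{proof}
Push negations to the atoms. A negated inequality is again an inequality. Replace $f\nmid g$ by
\[
\bigl(f=0\wedge(g<0\vee g>0)\bigr)\ \vee\ \bigl((0<r<f\vee 0<r<-f)\wedge f\mid g-r\bigr),
\]
where $r$ is fresh. Next replace each atom $f\mid g$ by $g=0\vee(f=\pm U\wedge g=\pm V)$, where $U,V$ are fresh positive variables, and add $U\mid V$ as a global constraint. Turn inequalities into equations by positive slack variables, and write each integer variable as a difference of two positive ones. Besides the global constraints, what remains is a positive Boolean combination of affine equations.

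Give each subformula a flag $z\in\{0,1\}$, represented as $Z-1$ for a positive variable $Z\le2$. Require the flag of the whole formula to be $1$. Require the flag of a conjunction to be at most the flag of each conjunct, and the flag of a disjunction to be at most the sum of the flags of its disjuncts. For an equation $f=g$ with flag $z$, require
\[
f+S=g+S',\qquad S\mid S+z,\qquad S'\mid S'+z,
\]
where $S,S'$ are fresh positive variables. If $z=1$, this forces $S=S'=1$ and hence $f=g$. If $z=0$, it can always be satisfied. By induction, a subformula with flag $1$ is true. Conversely, for a satisfying assignment we may set each flag to the truth value of its subformula. So the conjunction of all these requirements and the global constraints is equisatisfiable with the original formula.

Finally, name the terms $S+z$ and $S'+z$ by new variables and remove the new inequalities by slack variables. In each equation, write constants as multiples of $X_0$, move negative terms to the other side, and add $X_0$ to both sides.
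\end{proof}

\subsection{Proof of Proposition~\ref{prop:width}}\label{app:width}
\begin{proof}
Consider a loop from time $t$ to time $t+p$. Each held phase has a representative $s\in(t,t+1]$ and a \emph{witness}, namely a clock with value in $\{1,\dots,M\}$ on arrival at $s$. Suppose that $s<s'$ have the same witness. Its value on arrival at $s'$ is at least $1$, so it is not reset at any time in $(t,s')$. Its values on arrival at $s$ and $s'$ then differ by $s'-s\notin\Z$, a contradiction. So distinct phases have distinct witnesses.

A witness must be reset in the loop. Otherwise it would be at most $M$ at the start and would have a different value at the end. The edges of a loop lie in one strongly connected component, so (a) follows. A clock that is reset only at integer times can witness only the phase $0$, which gives~(b).

For (c), let $1\le k\le|\X|$. We claim that $\wid(\A)\ge k$ if and only if there are $K\le k+1$, an accepting path of $\PA_K(\A)$ containing a cycle with a tick, and $k$ positions with the following property: after each tick of the cycle into one of these positions, some clock has a value in $\{1,\dots,M\}$. States have polynomial size, so this condition can be tested by a nondeterministic search in polynomial space. It is sufficient, since the path itself describes a run with the required loop.

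Conversely, take a loop that holds $k$ given phases. Double it, and let the second copy run from time $t$ to time $t+p$. For a clock that is reset in the loop, the last resets before the two ends of this copy are exactly $p$ apart. Every other clock exceeds $M+1$ at both ends. Hence this copy remains a loop under any retiming.

Enumerate increasingly, as $(g_i)_{i\in\Z}$ with $g_0=0$, the reals whose phase is $0$ or one of the $k$ given phases. Then $g_{i+K}=g_i+1$ for some $K\le k+1$. Let $f$ be the retiming with $f(s)=i/K$ for $g_i\le s<g_{i+1}$. For each $i$ we have $s<g_i$ if and only if $f(s)<f(g_i)$. So $g_i\in(t,t+p]$ if and only if $f(g_i)\in(f(t),f(t)+p]$. Moreover, the same edges precede the arrival at $g_i$ in the old run and the arrival at $f(g_i)$ in the new one. A clock with integer value $c$ on arrival at $g_i$ thus has value $f(g_i)-f(g_i-c)=c$ on arrival at $f(g_i)$. The retimed run therefore gives the required path and cycle.
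\end{proof}

\subsection{Proof of Proposition~\ref{prop:refine}}\label{app:refine}
\begin{proof}
Take a loop that holds at least two phases in an accepting run of the refinement, and double it. Suppose that the first copy contains a restart at time $s$. The doubled loop covers $(s,s+1]$, and all clocks are below $1$ on arrival at any time in $(s,s+1)$. So only the phase of $s$ can be held, a contradiction.

The doubled loop therefore lies within a maximal restart-free part of the run. Apply $h$ to this part, erase the probes, discard the time after the last step, and shift time so that it starts at $0$. This gives an accepting run of $\T$. By Appendix~\ref{app:width} the loop resets a clock, so its second copy contains a step. Hence the whole first copy survives. It is a loop of the new run and holds the same number of phases.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:tests}}\label{app:tests}
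\begin{proof}
Observers never decrease. So an atom $y\le c$ holds at all its uses in a run if it holds at the last one, and an atom $y\ge c$ holds at all its uses if it holds at the first one. Guess the observer atoms $\theta_1,\dots,\theta_r$ that the run uses, in the order of these decisive uses. Delete the edges that contain other observer atoms.

Build an MPTA with locations $(\ell,i)$ for $0\le i\le r$. It starts in $(\ell_0,0)$, and $(\ell,i)$ is accepting if $\ell$ is. For each $\theta_k$ it has an observer $y_k$. In $(\ell,i)$ this observer has the rate of the observer tested by $\theta_k$ if $k>i$, and rate $0$ otherwise. An edge from $\ell$ to $\ell'$ yields an edge from $(\ell,i)$ to $(\ell',i')$, with the observer atoms erased, whenever three conditions hold: $i\le i'$, each upper-bound atom $\theta_k$ of the guard has $k>i$, and each lower-bound atom $\theta_k$ of the guard has $k\le i'$. Make $y_k$ a cost if $\theta_k$ is an upper bound and a reward otherwise, with the constant of $\theta_k$ as its target.

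The final value of a cost $y_k$ is at least the tested value at each use of $\theta_k$, and the final value of a reward $y_k$ is at most that value. So a dominating run yields a run of the original automaton. Conversely, a run of the original automaton yields a dominating run if each $y_k$ is stopped at the decisive use of $\theta_k$. We keep the same bound $M$, so loops project to loops and the width is still at most two. Theorem~\ref{thm:two} now gives the upper bound.

For the lower bound, take the reduction in Theorem~\ref{thm:lower}(a) for $\T_2$, and test the targets on an additional final edge.
\end{proof}

\end{document}
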